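\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathcal{S}^{\downarrow}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oq}{\overline{q}}
\newcommand{\dGHP}{d_{\mathrm{GHP}}}
\newcommand{\seg}[2]{[\![#1,#2]\!]}

\title{Scaling limits of Markov branching trees:\\
a short proof by moments and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
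\maketitle

\begin{abstract}
Haas and Miermont proved that Markov branching trees in which
macroscopic splits are rare converge after rescaling to self-similar
fragmentation trees, for the Gromov--Hausdorff--Prokhorov topology. We
give a short proof under the same hypotheses, for trees indexed by
leaves and by vertices. The joint moments of the heights of common
ancestors of random leaves all solve one linear recurrence, with
different source terms. An elementary maximum principle for this
recurrence gives their asymptotics, and also controls the heights of
small subtrees. No limit theorem for stochastic processes is used.
\end{abstract}

\section{Introduction and main results}

This paper gives a new proof of the scaling limit theorem of Haas and
Miermont \cite{HM12} for Markov branching trees. We begin with an
informal account of the theorem and of the argument.

In a Markov branching tree $T_n$, the $n$ leaves are shared among the
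subtrees of the root according to a random partition
$\lambda=(\lambda_1,\lambda_2,\ldots)$ of $n$, with law $q_n$. Given
$\lambda$, these subtrees are independent copies of
$T_{\lambda_1},T_{\lambda_2},\ldots$\,. Suppose that the proportions
$\lambda/n$ are usually close to $(1,0,\ldots)$, and fall in a region
$\dd\bs$ away from this point with probability about
$\nu(\dd\bs)/a_n$, where $a_n$ varies regularly with index $\gamma>0$.
The theorem says that $a_n^{-1}T_n$ converges to the fragmentation tree
$\TT_{\gamma,\nu}$ of \cite{HM04}. In \cite{HM12} it is applied to
conditioned Galton--Watson trees and to uniform unordered trees.

The proof in \cite{HM12}, surveyed in \cite{Haas}, rests on a separate
paper \cite{HM11}, which establishes the convergence of nonincreasing
Markov chains in the Skorokhod space together with their absorption
times. This is combined with a study of exchangeable partitions at the
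first branch point, the convergence of partition-valued processes, a
double induction for the tail of the height, and an identification of
subsequential limits. Later work covers wider classes of trees: see
Haas and Stephenson \cite{HS} for several types, Dadoun \cite{Dadoun}
for growth-fragmentations, and Bertoin, Curien and Riera \cite{BCR} for
self-similar Markov trees. All the proofs that we know pass through a
functional limit theorem for the sizes seen along a branch.

Here we work with sequences of numbers instead. For $u:\N\to\R$, set
$u(0)=0$ and
\begin{equation}\label{eq:Delta}
\Delta u(n)=u(n)-\sum_{\lambda}q_n(\lambda)\sum_{i\ge1}u(\lambda_i),
\qquad n\ge2 .
\end{equation}
Since $\sum_i\lambda_i=n$, a sequence with $\Delta u(n)\le0$ for large
$n$ is bounded above by a multiple of $n$. This maximum principle turns
asymptotics of $\Delta u$ into asymptotics of $u$. Now sample some
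leaves of $T_n$ and consider the heights of their pairwise common
ancestors. If $u$ is a joint moment of these heights, multiplied by the
number of possible samples, then removing the root expresses $\Delta u$
through moments of lower order. All moments therefore converge, by
induction. The limits satisfy a recursion, which the moments of
$\TT_{\gamma,\nu}$ also satisfy, as one sees by differentiating at time
$0$. Finally, the same operator $\Delta$, applied to one high moment of
the height, shows that a large sample of leaves spans almost all of the
tree. Apart from textbook facts, we use only the construction of the
limiting tree, recalled in Section~\ref{sec:frag}.

Several ingredients have precedents. Inductions on moments through a
transfer lemma for one recurrence are standard in the analysis of
algorithms, see Fill and Kapur \cite{FK}. For absorption times of
decreasing chains see \cite{IM,Marynych}, and for comparison with
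explicit sequences in a splitting tree see Aldous and Pittel \cite{AP}.
Moment methods for genealogies of branching processes are developed in
\cite{BFS,FR}. Our recursion for the limit
(Proposition~\ref{prop:limit}) extends the formula for the moments of
the exponential functional of a subordinator \cite{CPY} and Bertoin's
recursion for the moments of the area of a fragmentation \cite{Area}.
Approximating a tree by the subtree spanned by a sample goes back to
Aldous \cite{Aldous}. From \cite{HM12} we borrow three devices, all
proved again below: the smoothing of $a_n$, the use of a high power of
$a_n$ in an induction for the height (compare also the Lyapunov
functions of \cite{Dadoun}), and the reduction of the vertex model to
the leaf model. What is new, to our knowledge, is that the recurrence
alone suffices to prove the whole theorem.

We now give precise definitions and statements. We write
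$\N=\{1,2,\ldots\}$, $[k]=\{1,\ldots,k\}$, and $\nu(f)$ for
$\int f\,\dd\nu$. The letter $C$ denotes a finite constant which may
change between occurrences.

\subsection{Markov branching trees}

Let $\mathcal P_n$ be the set of partitions of $n$, written as
nonincreasing sequences of integers and completed by zeros. As in
\cite{HM12}, $\mathcal P_1$ contains an additional symbol
$\varnothing$. For each $n\ge1$ let $q_n$ be a probability distribution
on $\mathcal P_n$. To \emph{join} rooted trees is to link each of their
roots by an edge to a new root. A leaf is a vertex without children,
and $\partial T$ is the set of leaves of $T$.

\emph{Trees with $n$ leaves.} Assume that $q_n((n))<1$ for all $n\ge1$.
Let $\mathsf P^q_1$ be the law of a path rooted at one end, having
$j\ge0$ edges with probability
$q_1(\varnothing)(1-q_1(\varnothing))^j$. For $n\ge2$, a tree with law
$\mathsf P^q_n$ is obtained by drawing $\lambda$ from $q_n$ and joining
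independent trees with laws $\mathsf P^q_{\lambda_i}$, one for each
nonzero part. The partition $(n)$ is drawn a geometric number of times
before a true split occurs. By induction on $n$, the tree is therefore
well defined and its height has finite moments of all orders.

\emph{Trees with $n$ vertices.} Assume instead only that $q_1((1))=1$.
Let $\mathsf Q^q_1$ be the law of a single vertex. For $n\ge1$, a tree
with law $\mathsf Q^q_{n+1}$ is obtained by drawing $\lambda$ from
$q_n$ and joining independent trees with laws
$\mathsf Q^q_{\lambda_i}$.

\subsection{Trees as measured metric spaces}

We consider compact metric spaces equipped with a root $\rho$ and a
Borel probability measure $\mu$. The rooted
Gromov--Hausdorff--Prokhorov distance $\dGHP$ between two such spaces
is the infimum of the $\delta>0$ for which they embed isometrically in
a common space with the roots at distance at most $\delta$, the images
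at Hausdorff distance at most $\delta$, and the measures at Prokhorov
distance at most $\delta$. It is a separable metric on isometry
classes. Discrete trees carry the graph distance, and $aT$ is $T$ with
all distances multiplied by $a$.

In a rooted $\R$-tree $\TT$, let $\seg{\rho}{x}$ be the segment from
the root to $x$, and let $h(x,y)$ be the length of
$\seg{\rho}{x}\cap\seg{\rho}{y}$. A \emph{sample} of a random measured
tree $\TT$ is a sequence $x_1,x_2,\ldots$ which, given $\TT$, is
i.i.d.\ with law $\mu$. The \emph{$k$th marginal} $\TT^{k}$ is the tree
$\bigcup_{i\le k}\seg{\rho}{x_i}$, with root $\rho$ and measure
$\mu^k=k^{-1}\sum_{i\le k}\delta_{x_i}$.

\subsection{Fragmentations and their trees}\label{sec:frag}

Let $\sd$ be the space of sequences $\bs=(s_1\ge s_2\ge\cdots\ge0)$
with $\sum_is_i\le1$. It is compact for the uniform distance. Let $\cS$
be the subspace where $\sum_is_i=1$. A \emph{dislocation measure} is a
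nonzero measure $\nu$ carried by $\cS\setminus\{(1,0,\ldots)\}$ with
$\int(1-s_1)\nu(\dd\bs)<\infty$. For $r\ge1$ put
\[
\phi_r(\bs)=1-\sum_{i\ge1}s_i^r,\qquad \psi(r)=\nu(\phi_r).
\]
We have $0\le\phi_r\le r(1-s_1)$. On $(1,\infty)$ the function $\psi$
is thus finite, positive, nondecreasing and continuous.

For $\bs\in\cS$, give the integers independent colours, colour $i$
having probability $s_i$. The law $P_{\bs}$ of the partition of $\N$
into colour classes is the \emph{paintbox}. Almost surely the block $B$
of colour $i$ has asymptotic frequency $|B|=s_i$.

Let $(\Pi(t),t\ge0)$ be the homogeneous fragmentation with dislocation
measure $\nu$ and no erosion. It is an exchangeable process of
partitions of $\N$, which starts from $\{\N\}$ and gets finer with
time. Write $\Pi_{(i)}(t)$ for the block containing $i$ and $\bX(t)$
for the ranked frequencies of the blocks. We use the following basic
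properties \cite[Chapters 2 and 3]{Bertoin}.
\begin{itemize}
\item[(F1)] Given $\Pi(t)$, its blocks $B$ evolve as the restrictions
to $B$ of independent copies of $\Pi$. Restriction to $B$ multiplies
frequencies by $|B|$.
\item[(F2)] For each $t$, $\bX(t)\in\cS$ a.s., and given $\bX(t)=\bs$
the partition $\Pi(t)$ has law $P_{\bs}$.
\item[(F3)] If $A$ is a set of partitions determined by the restriction
to some $[k]$, and $\{\N\}\notin A$, then
$t^{-1}\PP(\Pi(t)\in A)\to\int P_{\bs}(A)\,\nu(\dd\bs)$ as
$t\downarrow0$.
\item[(F4)] The process $-\log|\Pi_{(1)}(t)|$ is a subordinator, and
$\E[|\Pi_{(1)}(t)|^r]=e^{-t\psi(1+r)}$ for $r\ge0$.
\end{itemize}

Fix $\gamma>0$. The self-similar fragmentation with index $-\gamma$ is
obtained from $\Pi$ by speeding up each block $B$ by the factor
$|B|^{-\gamma}$. After this time change, $i$ and $j$ are separated at
time
\begin{equation}\label{eq:D}
D_{ij}=\int_0^\infty|\Pi_{(i)}(t)|^\gamma\,
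\mathbf 1_{\{j\in\Pi_{(i)}(t)\}}\,\dd t ,
\end{equation}
and $D_{ii}$ is the time at which $i$ becomes a singleton. The
\emph{fragmentation tree} $\TT_{\gamma,\nu}$ is the genealogical tree of
this process, constructed in \cite{HM04}; see also
\cite[Section 3]{Stephenson}. That is, it is a random compact rooted
measured $\R$-tree such that, for a sample $(x_i)$, the array
$(h(x_i,x_j))_{i,j\ge1}$ is distributed as $(D_{ij})_{i,j\ge1}$ and
$\bigcup_i\seg{\rho}{x_i}$ is a.s.\ dense. By compactness and the law
of large numbers for $\mu^k$,
\begin{equation}\label{eq:limitmarg}
\dGHP(\TT_{\gamma,\nu}^k,\TT_{\gamma,\nu})
\underset{k\to\infty}{\longrightarrow}0\qquad\text{a.s.}
\end{equation}

\subsection{Main results}

For $n\ge2$, let $\oq_n$ be the law of $\lambda/n\in\cS$ when $\lambda$
has law $q_n$. The hypothesis of \cite{HM12} is the following.
\begin{itemize}
\item[(H)] For some $\gamma>0$, some dislocation measure $\nu$ and some
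positive function $\ell$ slowly varying at infinity, the finite
measures $n^\gamma\ell(n)(1-s_1)\oq_n(\dd\bs)$ converge weakly on $\sd$
to $(1-s_1)\nu(\dd\bs)$.
\end{itemize}
The next two statements are Theorems 5 and 6 of \cite{HM12}.

\begin{theorem}\label{thm:leaves}
Assume {\rm(H)} and $q_n((n))<1$ for all $n\ge1$. Let $T_n$ have law
$\mathsf P^q_n$ and carry the uniform probability measure on its
leaves. Then, for the distance $\dGHP$,
\[
\frac{1}{n^\gamma\ell(n)}\,T_n
\overset{(d)}{\underset{n\to\infty}{\longrightarrow}}\TT_{\gamma,\nu}.
\]
\end{theorem}

\begin{theorem}\label{thm:vertices}
Assume $q_1((1))=1$ and {\rm(H)}, where either $\gamma<1$, or
$\gamma=1$ and $\ell(n)\to0$. The same convergence holds when $T_n$ has
law $\mathsf Q^q_n$ and carries the uniform probability measure on its
vertices.
\end{theorem}

Section~\ref{sec:prelim} computes the moments of the limiting tree.
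Section~\ref{sec:proofs} treats the discrete trees and proves both
theorems.

\section{Preliminaries on fragmentation trees}\label{sec:prelim}

\subsection{Test functions}

Let $\cC$ be the set of continuous $f:\cS\to\R$ such that
$|f(\bs)|\le C(1-s_1)$ for some $C$. On these functions, one step of
the discrete model behaves like a short time interval of the
fragmentation.

\begin{lemma}\label{lem:test}
Let $f\in\cC$.
\begin{itemize}
\item[\rm(i)] Under {\rm(H)}, $n^\gamma\ell(n)\,\oq_n(f)\to\nu(f)$ as
$n\to\infty$.
\item[\rm(ii)] $t^{-1}\E[f(\bX(t))]\to\nu(f)$ as $t\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) All the measures in (H) are carried by $\cS$, so they converge
weakly as measures on $\cS$. Integrate $f/(1-s_1)$, given the value $0$
at $(1,0,\ldots)$. This function is bounded, and is continuous away
from that point, which the limit does not charge.

(ii) The power sums $\sum_is_i^j$, $j=2,3,\ldots$, are continuous on
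$\sd$ and separate its points. Let $g$ be a finite, possibly empty,
product of them. For $\bs\in\cS$ we have
$\phi_2(\bs)g(\bs)=P_{\bs}(A)$, where $A$ is the event that $1$ and $2$
are in different blocks, and that each of certain disjoint finite
subsets of $\{3,4,\ldots\}$ lies within one block. By (F2) and (F3),
$t^{-1}\E[(\phi_2g)(\bX(t))]\to\nu(\phi_2g)$. By the Stone--Weierstrass
theorem, $t^{-1}\phi_2(\bs)\PP(\bX(t)\in\dd\bs)$ converges weakly to
$\phi_2(\bs)\nu(\dd\bs)$. Since $\phi_2\ge1-s_1$, we conclude as in
(i), integrating $f/\phi_2$.
\end{proof}

\subsection{Moments indexed by graphs}

By Minkowski's inequality and (F4), for every $m\ge1$,
\begin{equation}\label{eq:expmom}
\|D_{ij}\|_m\le\|D_{11}\|_m
\le\int_0^\infty e^{-t\psi(1+\gamma m)/m}\,\dd t
\le\frac{m}{\psi(1+\gamma)} .
\end{equation}
Hence the $D_{ij}$ have a finite exponential moment, and the law of
$(D_{ij})_{i,j\le k}$ is determined by its joint moments.

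We encode a monomial in the $D_{ij}$ by a finite graph $G=(V,E)$ with
$\emptyset\ne V\subset\N$, which has one edge $e=ij$ for each factor
$D_e=D_{ij}$. Loops, multiple edges and isolated vertices are allowed.
Set
\[
k(G)=\#V,\qquad m(G)=\#E,\qquad r(G)=k(G)+\gamma m(G),\qquad
M_G=\E\Big[\prod_{e\in E}D_e\Big].
\]
Deleting an edge $e$, or a set $F$ of edges, gives the graph $G-e$, or
$G-F$, on the same vertices.

An \emph{allocation} is a map $\sigma:V\to\N$ taking equal values at
the two ends of each edge. It cuts $G$ into the graphs $G_i^\sigma$
induced on the sets $\sigma^{-1}(i)$, $i\in\sigma(V)$, and no edge is
lost. Products over $i$ below run over $\sigma(V)$. Let $\Sigma_G$ be
the set of \emph{nonconstant} allocations, and define
\[
R_G(\bs)=\sum_{\sigma\in\Sigma_G}\prod_i
M_{G_i^\sigma}\,s_i^{r(G_i^\sigma)},\qquad\bs\in\cS .
\]
The paintbox colours $V$ according to $\sigma$ with probability
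$\prod_is_i^{k(G^\sigma_i)}$. Therefore
\begin{equation}\label{eq:nonconst}
\sum_{\sigma\in\Sigma_G}\prod_is_i^{k(G_i^\sigma)}\le\phi_{k(G)}(\bs),
\end{equation}
and $0\le R_G\le C(1-s_1)$. For the same reason, the allocations with
$\sigma(V)\not\subset[J]$ contribute at most $C(1-s_1-\cdots-s_J)$ to
$R_G(\bs)$, with $C$ independent of $J$. This bound is continuous in
$\bs$ and tends to $0$ on $\cS$ as $J\to\infty$, while the other
allocations give a finite sum of continuous terms. So $R_G$ is
continuous on $\cS$, and $R_G\in\cC$. The same truncation shows that
$\phi_r\in\cC$ for all $r\ge1$.

\begin{proposition}\label{prop:limit}
For every graph $G$,
\begin{equation}\label{eq:limitrec}
\psi(r(G))\,M_G=\sum_{e\in E}M_{G-e}+\nu(R_G).
\end{equation}
\end{proposition}

\begin{proof}
Let $D_e(t)$ be the integral \eqref{eq:D} restricted to $[t,\infty)$,
and let $M_G(t)=\E[\prod_eD_e(t)]$. We differentiate $M_G(t)$ at $0$ in
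two ways.

The integrand in \eqref{eq:D} lies in $[0,1]$ and tends a.s.\ to $1$ at
time $0$. Thus $(D_e-D_e(t))/t$ lies in $[0,1]$ and tends to $1$.
Replacing the factors $D_e$ by $D_e(t)$ one at a time, and using
\eqref{eq:expmom} for dominated convergence, we get
\[
\frac{M_G-M_G(t)}{t}\underset{t\downarrow0}{\longrightarrow}
\sum_{e\in E}M_{G-e}.
\]

Next condition on $\Pi(t)$. The product $\prod_eD_e(t)$ vanishes unless
each edge has both ends in one block. In that case, by (F1), its
conditional mean is $\prod_B|B|^{\gamma m(G_B)}M_{G_B}$, where $B$ runs
over the blocks meeting $V$ and $G_B$ is the graph induced on
$B\cap V$. Use (F2) and sum over the colours of the vertices, treating
constant allocations separately:
\[
M_G(t)=\E\Big[M_G\sum_{i\ge1}X_i(t)^{r(G)}+R_G(\bX(t))\Big].
\]
So $M_G-M_G(t)=\E[(M_G\phi_{r(G)}-R_G)(\bX(t))]$. By
Lemma~\ref{lem:test}(ii), its quotient by $t$ tends to
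$\psi(r(G))M_G-\nu(R_G)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:leaves} and \ref{thm:vertices}}
\label{sec:proofs}

Until Section~\ref{sec:vertices} we work under the hypotheses of
Theorem~\ref{thm:leaves}. Neither (H) nor the conclusion changes if
$n^\gamma\ell(n)$ is replaced by an equivalent sequence. By Karamata's
representation \cite[Theorem 1.3.1]{BGT}, one such sequence is
\[
a_n=c\,n^\gamma\exp\Big(\int_1^n\eta(x)\frac{\dd x}{x}\Big),
\]
where $c>0$ and $\eta$ is measurable and tends to $0$ at infinity.
Changing $\eta$ on a bounded interval and adjusting $c$, we may assume
$|\eta|\le\gamma/2$. The average of $\eta$ over $[l,n]$ with respect to
$\dd x/x$ tends to $0$ as $n\to\infty$, uniformly in $1\le l<n$.
Indeed, the part of $[l,n]$ below a fixed $x_0$ has relative weight at
most $\log x_0/\log(n/x_0)$. Hence there are $\eps_n\in[0,\gamma/2]$
with $\eps_n\to0$ such that
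\begin{equation}\label{eq:a}
(l/n)^{\gamma+\eps_n}\le a_l/a_n\le(l/n)^{\gamma-\eps_n},
\qquad1\le l\le n .
\end{equation}

It is convenient to \emph{plant} $T_n$, by adding one edge below its
root. For leaves $x,y$ of $T_n$, let $h_n(x,y)$ be the number of their
common ancestors in $T_n$, a vertex counting as its own ancestor. Let
$\TT_n$ be the $\R$-tree obtained from the planted tree by turning each
edge into a segment of length $1/a_n$. It is rooted at the bottom of
the added edge and carries the uniform measure on $\partial T_n$. On
these leaves its function $h$ equals $h_n/a_n$. Since
$\dGHP(\TT_n,a_n^{-1}T_n)\le1/a_n$, it suffices to prove that $\TT_n$
converges to $\TT_{\gamma,\nu}$.

\subsection{Preliminary comparison lemmas}

Recall the linear operator $\Delta$ of \eqref{eq:Delta}.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $N\ge1$. If $\Delta u(n)\le0$ for all $n>N$, then
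$u(n)\le n\max_{l\le N}u(l)/l$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The operator $\Delta$ vanishes on the sequence $n\mapsto n$.
Subtracting a multiple of this sequence, we may assume that the maximum
is $0$. If $n>N$ and $u\le0$ on $[n-1]$, then $\Delta u(n)\le0$ gives
$u(n)\le q_n((n))u(n)$, so $u(n)\le0$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $k,m\in\N$, $w(n)=n^ka_n^m$ and $r=k+\gamma m$. If
$a_n\Delta u(n)/w(n)\to b\in\R$, then $u(n)/w(n)\to b/\psi(r)$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,r-1)$. By \eqref{eq:a}, for $n$ large,
\[
\oq_n(\phi_{r-\eps})\le\frac{\Delta w(n)}{w(n)}\le\oq_n(\phi_{r+\eps}).
\]
Lemma~\ref{lem:test}(i) and the continuity of $\psi$ give
$a_n\Delta w(n)/w(n)\to\psi(r)$. If $\beta>b/\psi(r)$, it follows that
$\Delta(u-\beta w)(n)\le0$ for large $n$. By Lemma~\ref{lem:max},
$u(n)-\beta w(n)\le Cn=o(w(n))$. Hence
$\limsup_n u(n)/w(n)\le b/\psi(r)$. Apply this also to $-u$.
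\end{proof}

\subsection{Convergence of the marginals}

For a graph $G=(V,E)$, put $u_G(0)=0$ and
\[
u_G(n)=\E\Big[\sum_{x\in(\partial T_n)^V}\ \prod_{ij\in E}
h_n(x_i,x_j)\Big],\qquad n\ge1 .
\]

\begin{proposition}\label{prop:moments}
For every graph $G$, we have $u_G(n)/(n^{k(G)}a_n^{m(G)})\to M_G$ as
$n\to\infty$.
\end{proposition}

\begin{proof}
Write $k=k(G)$, $m=m(G)$ and $w(n)=n^ka_n^m$. We use induction on
$k+m$. If $m=0$, then $u_G(n)=n^k$ and $M_G=1$, so assume $m\ge1$.

Let $n\ge2$, and remove the root of $T_n$. If two leaves $x,y$ fall in
different subtrees, then $h_n(x,y)-1=0$. Otherwise $h_n(x,y)-1$ is the
number of their common ancestors in the subtree containing them. Sort
the families $x\in(\partial T_n)^V$ by the map $\sigma$ that records
the subtree of each leaf. Only allocations contribute to the left side
below, and the conditional independence of the subtrees gives
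\[
\E\Big[\sum_{x}\prod_{ij\in E}\big(h_n(x_i,x_j)-1\big)\Big]
=\sum_\lambda q_n(\lambda)\sum_{\sigma\text{ allocation}}\
\prod_iu_{G_i^\sigma}(\lambda_i).
\]
The left side expands as $\sum_{F\subset E}(-1)^{\#F}u_{G-F}(n)$. On
the right, the constant allocations contribute
$\sum_\lambda q_n(\lambda)\sum_iu_G(\lambda_i)$. Therefore
\begin{equation}\label{eq:discrec}
\Delta u_G(n)=\sum_{\emptyset\ne F\subset E}(-1)^{\#F+1}u_{G-F}(n)
+\sum_\lambda q_n(\lambda)\sum_{\sigma\in\Sigma_G}\prod_i
u_{G_i^\sigma}(\lambda_i).
\end{equation}
The induction hypothesis applies to the finitely many graphs on the
right. Multiply \eqref{eq:discrec} by $a_n/w(n)$. Since $a_n\to\infty$,
only the sets $F$ with one element survive in the first sum, which
tends to $\sum_eM_{G-e}$.

For the second sum, let $G'$ be one of the graphs $G^\sigma_i$, with
$k'$ vertices and $m'$ edges. Write
$u_{G'}(l)=l^{k'}a_l^{m'}(M_{G'}+\delta_l)$, where $\delta_l\to0$. As
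$n\to\infty$, uniformly in $1\le l\le n$,
\[
\frac{u_{G'}(l)}{n^{k'}a_n^{m'}}
=\Big(\frac ln\Big)^{k'}
\Big(M_{G'}\Big(\frac ln\Big)^{\gamma m'}+o(1)\Big).
\]
Indeed, there is no error term if $m'=0$. If $m'\ge1$, use that
$\max_{l\le n}|a_l/a_n-(l/n)^\gamma|\to0$ by \eqref{eq:a}, and that
$\max_{l\le n}|\delta_l|a_l/a_n\to0$ because $a_l\le a_n\to\infty$.
Multiplying at most $k$ such estimates and summing with the help of
\eqref{eq:nonconst}, we find that, uniformly in
$\lambda\in\mathcal P_n$,
\[
\frac1{w(n)}\sum_{\sigma\in\Sigma_G}\prod_iu_{G_i^\sigma}(\lambda_i)
=R_G(\lambda/n)+o(1)\,\phi_k(\lambda/n).
\]
By Lemma~\ref{lem:test}(i), the second sum in \eqref{eq:discrec},
multiplied by $a_n/w(n)$, tends to $\nu(R_G)$. In view of
\eqref{eq:limitrec}, we have shown that
$a_n\Delta u_G(n)/w(n)\to\psi(r(G))M_G$. Lemma~\ref{lem:transfer}
completes the induction.
\end{proof}

\begin{corollary}\label{cor:marg}
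For each $k\ge1$, $\TT_n^k$ converges in distribution to
$\TT_{\gamma,\nu}^k$ for $\dGHP$.
\end{corollary}

\begin{proof}
Let $(x_i)$ be a sample of $\TT_n$. For graphs with $V=[k]$,
Proposition~\ref{prop:moments} says that the joint moments of
$(h(x_i,x_j))_{i,j\le k}$ converge to those of $(D_{ij})_{i,j\le k}$.
By \eqref{eq:expmom} and the method of moments, these matrices converge
in distribution.

It remains to see that a marginal is a continuous function of its
matrix $h_{ij}=h(x_i,x_j)$. For $i\le k$ and $\theta\in[0,1]$, let
$x_{i,\theta}$ be the point of $\seg{\rho}{x_i}$ at height
$\theta h_{ii}$. Then
\[
d(x_{i,\theta},x_{j,\theta'})=\theta h_{ii}+\theta'h_{jj}
-2\min(\theta h_{ii},\theta'h_{jj},h_{ij}).
\]
If the matrices of two marginals differ by at most $\delta$ in each
entry, these distances differ by at most $4\delta$. We can then link
the points with the same label $(i,\theta)$ in the two trees by bridges
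of length $2\delta$, without shortening any distance within either
tree. The roots are linked, and so are the sampled points. Hence the
two marginals are within $\dGHP$-distance $2\delta$.
\end{proof}

\subsection{Heights of small subtrees}

The \emph{size} of a vertex $v$ of $T_n$ is the number of leaves
descending from it. Let $H(v)$ be one plus the height of the subtree
rooted at $v$, and let $H_{n,j}$ be the maximum of $H(v)$ over the
vertices of size at most $j$. For $j\ge n$ this is the height $H_n$ of
the planted tree. Fix an integer $p\ge4/\gamma$.

\begin{lemma}\label{lem:height}
There is $C<\infty$ such that $\E[H_{n,j}^p]\le Ca_n^p\,j/n$ for all
$1\le j\le n$.
\end{lemma}

\begin{proof}
We first treat $j=n$. Let $w(n)=a_n^p$ and $u(n)=\E[H_n^p]<\infty$. By
\eqref{eq:a}, $w(l)/w(n)\le(l/n)^2$ for $l\le n$. The numbers
$a_n\oq_n(\phi_2)$, $n\ge2$, are positive and tend to $\psi(2)>0$, so
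their infimum $\kappa$ is positive. Thus
\[
\Delta w(n)\ge w(n)\,\oq_n(\phi_2)\ge\kappa\,a_n^{p-1},\qquad n\ge2 .
\]
For $n\ge2$ we have $H_n-1=\max_iH(v_i)$, where the $v_i$ are the
children of the root. So
$H_n^p\le(H_n-1)^p+pH_n^{p-1}\le\sum_iH(v_i)^p+pH_n^{p-1}$, and by
Jensen's inequality
\[
\Delta u(n)\le p\,u(n)^{1-1/p}.
\]
Given $N$, let $\beta=\max_{l\le N}u(l)/w(l)$, attained at $n$, say.
Then $u\le\beta w$ on $[n]$, with equality at $n$. If $n\ge2$, it
follows that
\[
\beta\kappa\,a_n^{p-1}\le\beta\Delta w(n)\le\Delta u(n)
\le p\,\beta^{1-1/p}a_n^{p-1},
\]
so $\beta\le(p/\kappa)^p$. Otherwise $\beta=u(1)/w(1)$. As $N$ is
arbitrary, $u\le Cw$ on $\N$.

Now fix $j$ and let $u_j(n)=\E[H_{n,j}^p]$, so that $u_j=u$ on $[j]$.
For $n>j$, the variable $H_{n,j}$ is the maximum of the corresponding
variables in the subtrees of the root. Bounding the maximum of their
$p$th powers by the sum gives $\Delta u_j(n)\le0$. By
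Lemma~\ref{lem:max}, for $n\ge j$,
\[
u_j(n)\le Cn\max_{l\le j}\frac{w(l)}{l}\le Cw(n)\frac jn .\qedhere
\]
\end{proof}

\subsection{From the marginals to the measured tree}

\begin{proposition}\label{prop:approx}
For every $\delta>0$,
\[
\limsup_{k\to\infty}\limsup_{n\to\infty}
\PP\big(\dGHP(\TT_n,\TT_n^k)>4\delta\big)\le\delta .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:height} and Markov's inequality, there are $A<\infty$
and $\eps\in(0,1)$ such that, for all $n\ge1/\eps$, with probability at
least $1-\delta$,
\[
H_n\le Aa_n\qquad\text{and}\qquad
H_{n,\lfloor\eps n\rfloor}\le\delta a_n .
\]
Condition on a tree $T_n$ with these two properties. Call a vertex
\emph{heavy} if its size exceeds $\eps n$. The root of $T_n$ is heavy,
and so is every ancestor of a heavy vertex. Let $v_1,\ldots,v_b$ be the
heavy vertices with no heavy child. Their sets of descendants are
disjoint, so $b\le1/\eps$. The set
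$S=\bigcup_{i\le b}\seg{\rho}{v_i}\subset\TT_n$ contains all heavy
vertices. By the bound on $H_{n,\lfloor\eps n\rfloor}$, every point of
$\TT_n$ is within distance $\delta$ of $S$.

Except with probability at most $(1-\eps)^k/\eps$, each $v_i$ has a
descendant among the $k$ sampled leaves. Then $S\subset\TT_n^k$, and
the Hausdorff distance between $\TT_n^k$ and $\TT_n$ is at most
$\delta$.

As $S$ consists of $b$ segments of length at most $A$, the tree $\TT_n$
is covered by at most $N=(1+A/\delta)/\eps$ balls of radius $2\delta$.
So it has a partition into at most $N$ Borel sets $B$ of diameter at
most $4\delta$. The variance of each $\mu^k(B)$ is at most $1/k$, hence
$\sum_B|\mu^k(B)-\mu(B)|\le\delta$ except with probability at most
$N/(\delta\sqrt k)$. This inequality implies that the Prokhorov
distance between $\mu^k$ and $\mu$ is at most $4\delta$: cover a given
closed set by the sets $B$ that meet it.

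Altogether, for $n\ge1/\eps$,
\[
\PP\big(\dGHP(\TT_n,\TT_n^k)>4\delta\big)
\le\delta+\frac{(1-\eps)^k}{\eps}+\frac{N}{\delta\sqrt k},
\]
where $\eps$ and $N$ depend on neither $n$ nor $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
Let $F$ take values in $[0,1]$ and be $1$-Lipschitz for $\dGHP$. Then
\begin{align*}
|\E F(\TT_n)-\E F(\TT_{\gamma,\nu})|
\le{}&\E|F(\TT_n)-F(\TT_n^k)|
+|\E F(\TT_n^k)-\E F(\TT_{\gamma,\nu}^k)|\\
&+\E|F(\TT_{\gamma,\nu}^k)-F(\TT_{\gamma,\nu})| .
\end{align*}
Let $n\to\infty$ and then $k\to\infty$. By
Proposition~\ref{prop:approx}, the upper limit of the first term is at
most $5\delta$ for every $\delta>0$. The second term tends to $0$ by
Corollary~\ref{cor:marg}, and the third by \eqref{eq:limitmarg}. Hence
$\TT_n$ converges in distribution to $\TT_{\gamma,\nu}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vertices}}\label{sec:vertices}

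We use the reduction of \cite[Section 4.5]{HM12}. Here let
$a_n=n^\gamma\ell(n)$, so that $a_n=o(n)$ under either assumption of
the theorem. Let $T_n$ have law $\mathsf Q^q_n$, and form $T_n^\circ$
by giving every vertex that is not a leaf one more child, which is a
leaf. Send each leaf of $T_n$ to itself and every other vertex to its
new child. This is a bijection from the vertices of $T_n$ to
$\partial T_n^\circ$ which moves points by at most $1$. With the
uniform measures on these two sets,
\[
\dGHP(a_n^{-1}T_n,a_n^{-1}T_n^\circ)\le1/a_n .
\]
By induction, $T_n^\circ$ has law $\mathsf P^{q^\circ}_n$, where
$q_1^\circ(\varnothing)=1$ and $q^\circ_{n+1}$ is the law of the
partition $(\lambda,1)$ obtained by appending a part $1$ to a partition
$\lambda$ with law $q_n$. In particular $q^\circ_n((n))=0$ for all $n$.

The sequences $\lambda/n$ and $(\lambda,1)/(n+1)$ are at uniform
distance at most $1/(n+1)$. If $f$ is Lipschitz on $\sd$, so is
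$g=(1-s_1)f$, and
\[
a_n\,|\oq{}^{\,\circ}_{n+1}(g)-\oq_n(g)|\le Ca_n/n\longrightarrow0 .
\]
Lipschitz functions determine weak convergence, and $a_{n+1}\sim a_n$.
So $q^\circ$ satisfies (H) with the same $\gamma$, $\nu$ and $\ell$.
Theorem~\ref{thm:leaves} applies to $T_n^\circ$, and the result
follows. \qed

\end{document}
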